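\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\pfk}{\mathfrak{p}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Speh}{Speh}

\title{Ostrowski's theorem and the maximum principle for generalized seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

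\begin{document}
\maketitle

\begin{abstract}
We study Paugam's seminorms on a ring with values in a totally ordered
semifield. With no growth hypothesis, we prove that such a seminorm is a maximum
of multiplicative seminorms if and only if it is square-multiplicative and
satisfies Gershgorin's bound for eigenvalues. The semifields for which the second
condition always follows from the first are exactly those of tempered growth.
This extends Paugam's version of Ostrowski's theorem to a description of the
tempered square-multiplicative seminorms on every ring, with an optimal triangle
inequality. We then compute these seminorms on $\Z$ and on the archimedean
affine line, and classify the absolute values of $\Q$ with values in any
ordered field.
\end{abstract}

\tableofcontents

\section*{Introduction}
Absolute values and Krull valuations obey the same axioms, provided that their
values are read in a totally ordered semifield. Paugam \cite{Paugam} calls such a
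semifield an aura, and builds his global analytic spaces from seminorms with
values in auras. His construction rests on a version of Ostrowski's theorem
(\cite{Paugam}, Theorem 1). If $R$ has tempered growth, a power-multiplicative
seminorm $\|.\|:A\to R$ is pre-archimedean, which means that
$$\|a+b\|\leq \max(\|2\|,1)\max(\|a\|,\|b\|).$$
If also $\|2\|>1$, its restriction to $\Z$ is equivalent to the usual absolute
value. From this he obtains the archimedean multiplicative seminorms on
$\bar\Q[X]$ (\cite{Paugam}, Theorem 2).

This theorem gives an inequality, but does not say what the seminorms on $A$ are.
It also says nothing about auras without tempered growth, such as the positive
cones of non-archimedean real closed fields. In both directions the natural
question is:
\begin{center}
which seminorms are maxima of multiplicative seminorms?
\end{center}

The closest earlier results are of three kinds.
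\begin{enumerate}
\item For real-valued seminorms, the answer is ``the power-multiplicative ones''.
See Cohn \cite{Cohn}, Aurora \cite{Aurora}, Bergman \cite{Bergman} and, for the
general statement, Berkovich \cite{Berkovich}, Theorems 1.2.1 and 1.3.1. The
proofs use limits and infima, which do not exist in a general aura.
\item For ultrametric seminorms of higher rank, limits can be replaced by integral
closures, as in Ramero \cite{Ramero}. The question then comes down to Krull's
valuative criterion of integrality.
\item Composites of a valuation with an absolute value were described by Weil
\cite{Weil}, \S 9, and are studied by S\'edillot \cite{Sedillot} and by Ben Yaacov,
Destic, Hrushovski and Szachniewicz \cite{GVF}. They account for the tempered
seminorms that are multiplicative.
\end{enumerate}

We answer the question for every ring and every aura. A seminorm
$\|.\|:A\to R$ is the pointwise maximum of multiplicative seminorms with values in
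extensions of $R$ if and only if $\|a^2\|=\|a\|^2$ for all $a$, and
$$\|\det(f-M)\|=0\ \Longrightarrow\
\|f\|\leq\max_i\sum_j\|M_{ij}\|\,\frac{w_j}{w_i}$$
for all $f\in A$, all square matrices $M$ over $A$ and all weights $w_i\in R^\times$
(Theorem \ref{maximum}). These are first order conditions, of the kind that
\cite{Paugam} looks for with model theoretic applications in mind.

If $R$ has tempered growth, the matrix condition follows from
square-multiplicativity. Every tempered square-multiplicative seminorm is therefore a
maximum of Krull valuations and of composites of a valuation with a power of
the complex absolute value. When $\|2\|=2^s>1$, the pre-archimedean inequality
improves to the optimal one, informally
$$\|a+b\|^{1/s}\leq\|a\|^{1/s}+\|b\|^{1/s}$$
(Theorem \ref{ostrowski}). The growth hypothesis cannot be weakened here. For
\emph{each} aura without tempered growth, the matrix condition is a real
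restriction, and both conclusions of Paugam's theorem fail
(Theorem \ref{converse}).

Our main tool is a determinantal criterion for the existence of a multiplicative
seminorm with prescribed upper bounds (Theorem \ref{existence}). Its proof uses a
form of Fritz's Vergleichsstellensatz for semifields \cite{Fritz}, which we prove
again for completeness. Section 1 collects what we need on auras. Section 2
contains the criterion and the maximum principle. In Section 3 we treat tempered
seminorms and list them on $\Z$ and on the archimedean affine line. In Section 4
we drop the growth hypothesis again, and end with Ostrowski's theorem over an
arbitrary ordered field.

Throughout, rings and semirings are commutative and have a unit.

\section{Auras}
The terminology is that of \cite{Paugam}, except that our auras are always
positive and totally ordered.

\subsection{Definitions}
\begin{definition}
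A preorder on a semiring is compatible if $a\leq b$ implies $a+c\leq b+c$ and
$ac\leq bc$. An aura is a semifield $R$ with a compatible total order such that
$0<1$. An extension of $R$ is an aura $R'$ with an injective increasing semiring
morphism $R\to R'$, which we treat as an inclusion.
\end{definition}

In an aura, $0$ is the least element, $R^\times$ is a totally ordered group, and
$$\max(y,z)\leq y+z\leq 2\max(y,z).$$
If $2=1$, addition is the maximum and $R$ is called tropical. A semifield is
called strict if a sum of non-zero elements is never zero. Auras are strict.

\begin{definition}
An aura $R$ has tempered growth, or is tempered, if no $y>1$ in $R$ satisfies
$y^n\leq P(n)$ for all $n\in\N$ with a fixed non-zero $P\in\N[X]$.
\end{definition}

\subsection{Tempered growth and standard parts}
The next lemma is a variant of Huber's retraction, described in \cite{Paugam},
Section 3.2. Put
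$$I_R=\{u\in R^\times\mid u^n\leq 2\textrm{ for all }n\in\Z\}.$$

\begin{lemma}\label{quotient}
The set $I_R$ is a convex subgroup of $R^\times$. It is trivial if and only if $R$
is tempered. The quotient $R/I_R=\{0\}\cup R^\times/I_R$ is a tempered aura. If $R$
is an extension of a tempered aura $R_0$, then so is $R/I_R$.
\end{lemma}
\begin{proof}
The set $I_R$ is convex and stable under inversion, and $uv$ lies between $u^2$
and $v^2$, so it is a subgroup. It is clearly trivial if $R$ is tempered.
Conversely, suppose that it is trivial, that $y>1$ and that $y^n\leq P(n)$ for all
$n$. Then $y^k>2$ for some $k\geq1$. For large $n$ we get
$2^ny\leq y^{kn+1}\leq P(kn+1)\leq 2^n$, a contradiction.

If $y/y'$ and $z/z'$ lie between $u^{-1}$ and $u$, then so does $(y+z)/(y'+z')$.
Hence the operations and the order pass to $R/I_R$. If the class of $u$ belongs to
$I_{R/I_R}$, then $u^{2n}\leq 4$ for all $n\in\Z$, so that $u\in I_R$. Thus $R/I_R$
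is tempered. The last assertion follows from $I_R\cap R_0=I_{R_0}$.
\end{proof}

Let $R$ be tempered and not tropical, and let $H_R\subset R^\times$ be the convex
subgroup generated by $2$. By Lemma \ref{quotient}, this ordered group is
archimedean. By H\"older's theorem there is a unique increasing group morphism
$\st:H_R\to\R_{>0}$ with $\st(2)=2$, and it is injective. We extend it to the
standard part
$$\st:R\to[0,\infty],$$
with value $0$ below $H_R$ and $\infty$ above $H_R$. This map is increasing,
compatible with tempered extensions, and multiplicative except for products
$0\cdot\infty$. Moreover,
\begin{equation}\label{reflect}
y\leq1\iff\st(y)\leq1.
\end{equation}
The following lemma is essentially contained in \cite{Fritz}, Section 4.

\begin{lemma}\label{standard}
The standard part is additive.
\end{lemma}
\begin{proof}
Inequalities $2^a\leq n^b\leq2^{a+1}$ between positive integers remain true in $R$.
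Letting $b$ grow gives $\st(n)=n$, so $\st$ is the identity on $\Q_+$. For
$q\in\Q_+$, the inequality $\st(y)<q$ therefore implies $y<q$, and $\st(y)>q$
implies $y>q$. It remains to bound each of the two summands by rational numbers
from above and from below.
\end{proof}

From now on we identify $H_R$ with a subgroup of $\R_{>0}$.

\subsection{Stationary vectors and total orders}
The stationary vector of a Markov chain can be computed without subtraction, by
the state reduction of Grassmann, Taksar and Heyman. See \cite{GKMS} for its
version over semifields.

\begin{lemma}\label{stationary}
Let $C$ be a square matrix over a strict semifield. There exist a non-empty set $J$
of indices, with $C_{ij}=0$ for $i\in J$ and $j\notin J$, and non-zero elements
$\pi_j,w_j$ for $j\in J$, such that for all $j\in J$
$$\sum_{i\in J}\pi_iC_{ij}=\pi_j\sum_{i\in J}C_{ji},\qquad
\sum_{i\in J}C_{ji}w_i=w_j\sum_{i\in J}C_{ij}.$$
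\end{lemma}
\begin{proof}
Draw an arrow $i\to j$ when $C_{ij}\neq0$. Let $J$ be a minimal non-empty set that
no arrow leaves. It is strongly connected, and we restrict $C$ to it. By
transposition it is enough to find $\pi$, which we do by induction on the size of
$J$. The case of one element is trivial.

Otherwise fix $n\in J$ and put $d=\sum_{j\neq n}C_{nj}$, which is non-zero. The matrix
$C'_{ij}=C_{ij}+C_{in}C_{nj}/d$, indexed by $J-\{n\}$, is strongly connected, and its
rows have the same sums as the corresponding rows of $C$. Take a solution
$(\pi_i)_{i\neq n}$ for $C'$ and put $\pi_n=\sum_{i\neq n}\pi_iC_{in}/d$, which is
non-zero. The identity for $j\neq n$ is that of $C'$. For $j=n$, both sides equal
$\pi_n(d+C_{nn})$.
\end{proof}

Fritz \cite{Fritz} proved that a compatible preorder on a strict semifield is the
intersection of the compatible total preorders containing it. The next lemma is a
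form of his theorem. The preorders $\leq_y$ in the proof are his. We replace his
polynomial identity by Lemma \ref{stationary}, in an argument modeled on
Chevalley's extension lemma.

\begin{lemma}\label{total}
Let $R$ be an aura, $F$ a strict semifield with a compatible preorder, and $R\to F$
an increasing semiring morphism. Suppose that $1\leq\theta$ holds in $F$ for no
element $\theta<1$ of $R$. Then there is an increasing semiring morphism from $F$ to
an extension $R'$ of $R$ that induces the inclusion on $R$.
\end{lemma}
\begin{proof}
By Zorn's lemma, we may enlarge the preorder until it is maximal among compatible
preorders satisfying the hypothesis. It suffices to show that it is then total,
for we can take for $R'$ the associated ordered quotient of $F$.

For $y\in F^\times$, write $a\leq_yb$ if some $p\in F[X]$ satisfies $a\leq p(1)$ and
$p(y)\leq b$. This relation contains $\leq$, is preserved by adding or multiplying
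by an element, and satisfies $1\leq_yy$. It is transitive. Indeed, suppose that $p$
gives $a\leq_yb$ and $q$ gives $b\leq_yc$. If $b\neq0$, then $pq/b$ gives $a\leq_yc$.
If $b=0$, then $p(y)=0$ because $1\not\leq0$, so $p=0$ and $a\leq0\leq c$.

Suppose that $y$ is not comparable with $1$. Then $\leq_y$ and $\leq_{1/y}$ are both
strictly larger than $\leq$. By maximality there are $\theta<1$ in $R$ and
$p,q\in F[X]$ with
$$1\leq p(1),\quad p(y)\leq\theta,\qquad 1\leq q(1),\quad q(1/y)\leq\theta.$$
Dividing by $p(1)$ and $q(1)$, we may suppose that $p(1)=q(1)=1$. Write
$p=\sum p_lX^l$ and $q=\sum q_lX^l$, and let $d$ bound their degrees. Define a matrix
indexed by $\{-d,\dots,d\}$ by $C_{k,k+l}=p_l$ for $k\leq0$ and $C_{k,k-l}=q_l$ for
$k>0$, the other entries being zero. Its rows have sum $1$, and
$\sum_jC_{kj}y^j\leq\theta y^k$. With $J$ and $\pi$ as in Lemma \ref{stationary},
$$z:=\sum_{j\in J}\pi_jy^j=\sum_{k\in J}\pi_k\sum_{j\in J}C_{kj}y^j\leq\theta z.$$
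Since $z\neq0$, this gives $1\leq\theta$, a contradiction.
\end{proof}

\section{Seminorms and points}
In this section $R$ is an arbitrary aura.

\subsection{Definitions}
\begin{definition}
A seminorm on a ring $A$ is a map $\|.\|:A\to R$ with $\|0\|=0$, $\|1\|=1$,
$\|ab\|\leq\|a\|\|b\|$ and $\|a+b\|\leq\|a\|+\|b\|$. It is multiplicative if
$\|ab\|=\|a\|\|b\|$ for all $a,b$, square-multiplicative if $\|a^2\|=\|a\|^2$ for all
$a$, and tempered if $R$ is tempered.
\end{definition}

The kernel of a seminorm is an ideal, and the seminorm factors through the quotient
ring. A square-multiplicative seminorm satisfies $\|-a\|=\|a\|$, because
$\|-1\|^2=1$. It is also power-multiplicative, that is, $\|a^n\|=\|a\|^n$ for all $n$.
Indeed, $\|a\|^{2^k}=\|a^{2^k}\|\leq\|a^n\|\|a\|^{2^k-n}$ whenever $n\leq2^k$.

\begin{definition}
A point $x$ of $A$ over $R$ is a multiplicative seminorm $a\mapsto|a(x)|$ with values
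in an extension $R_x$ of $R$. It is dominated by a seminorm $\|.\|:A\to R$ if
$|a(x)|\leq\|a\|$ for all $a\in A$. We say that $\|.\|$ satisfies the maximum
principle if for each $f\in A$ there is a dominated point $x$ with $|f(x)|=\|f\|$.
\end{definition}

The kernel $\pfk$ of a point $x$ is prime, and $x$ extends to the residue field
$K(x)=\Frac(A/\pfk)$.

Given a seminorm and weights $w\in(R^\times)^m$, we put, for a vector $v$ and a square
matrix $M$ of size $m$ over $A$,
$$\|v\|_w=\max_i\frac{\|v_i\|}{w_i},\qquad
\|M\|_w=\max_i\sum_j\|M_{ij}\|\frac{w_j}{w_i}.$$
The usual computation gives
\begin{equation}\label{operator}
\|Mv\|_w\leq\|M\|_w\|v\|_w,\qquad\|MN\|_w\leq\|M\|_w\|N\|_w.
\end{equation}

\begin{definition}
A seminorm satisfies Gershgorin's bound if $\|\det(f-M)\|=0$ implies
$\|f\|\leq\|M\|_w$, for all $f\in A$, all square matrices $M$ over $A$ and all
weights $w$.
\end{definition}

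\begin{example}\label{gershgorin}
A multiplicative seminorm satisfies Gershgorin's bound. Indeed, $Mv=fv$ for some
non-zero vector $v$ over the residue field, and (\ref{operator}) gives
$\|f\|\|v\|_w\leq\|M\|_w\|v\|_w$.
\end{example}

\subsection{Points with prescribed bounds}
\begin{definition}
A system of bounds on $A$ is a subsemiring $B\subset A\times R$ such that $(a,0)\in B$
only for $a=0$. A square matrix $M$ over $A$ is contracting for $B$ if there are
$\beta_{ij}\in R$ and $w_i\in R^\times$ such that $(M_{ij},\beta_{ij})\in B$ for all
$i,j$, and $\sum_j\beta_{ij}w_j<w_i$ for all $i$.
\end{definition}

The following theorem says that the determinant trick is the only obstruction to
realizing a system of bounds. As in Lorscheid's ordered blueprints
\cite{Lorscheid}, the triangle inequality will be encoded by a preorder on a group
semiring. The main step is to extract one contracting matrix from an inequality in
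that semiring.

\begin{theorem}\label{existence}
Let $B\subset A\times R$ be a system of bounds. The following are equivalent:
\begin{enumerate}
\item there is a point $x$ of $A$ over $R$ with $|a(x)|\leq\beta$ for all
$(a,\beta)\in B$;
\item $\det(1-M)\neq0$ for every matrix $M$ that is contracting for $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first condition implies the second by Example \ref{gershgorin}. Assume the
second.

\emph{Reduction to a field.} The elements $\det(1-M)$, for $M$ contracting, form a
multiplicative subset of $A$, as one sees with the zero matrix and with block
diagonal matrices. This subset does not contain $0$, so it is disjoint from some
prime ideal $\pfk$. Put $K=\Frac(A/\pfk)$ and replace $B$ by its image in $K\times R$.
This is a system of bounds, and its contracting matrices lift to contracting
matrices over $A$. Hence no contracting matrix fixes a non-zero vector over $K$.

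\emph{A preordered semiring.} Let $\Lambda=R[K^\times]$ be the group semiring. Its
elements are the finite sums $\xi=\sum\xi_v[v]$, and we write $\xi\leq\eta$ for the
coefficientwise order. For $v\in K^\times$, let $\Pc(v)$ be the set of elements
$\sum_u\beta_u[u]$ of $\Lambda$ for which there is an identity
$$v=\sum_um_uu\quad\textrm{in }K,\qquad(m_u,\beta_u)\in B\textrm{ for all }u.$$
We have $[v]\in\Pc(v)$ and $\Pc(cv)=[c]\Pc(v)$ for $c\in K^\times$. Since $B$ is a
semiring, such identities can be substituted into one another:
\begin{equation}\label{substitution}
\sum_u\beta_u[u]\in\Pc(v)\textrm{ and }q_u\in\Pc(u)\quad\Longrightarrow\quad
\sum_u\beta_uq_u\in\Pc(v).
\end{equation}

A convex combination is a finite linear combination whose coefficients lie in $R$
and have sum $1$. Call an $R$-linear map $E:\Lambda\to\Lambda$ an expansion if each
$E[v]$ is a convex combination of elements of $\Pc(v)$. The identity is an expansion.
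A composite of expansions is an expansion. To see this, write
$E[u]=\sum_k\mu_{uk}q_{uk}$ as a convex combination with $q_{uk}\in\Pc(u)$, and let
$q=\sum_{u\in U}\beta_u[u]\in\Pc(v)$, with $U$ finite. Then
$$Eq=\sum_{(k_u)_{u\in U}}\Big(\prod_{u\in U}\mu_{uk_u}\Big)
\sum_{u\in U}\beta_uq_{uk_u}$$
is a convex combination of elements of $\Pc(v)$, by (\ref{substitution}).

Write $\xi\preceq\eta$ if $E\xi\leq\eta$ for some expansion $E$. Linear maps preserve
the coefficientwise order, so this is a preorder. It is compatible with addition.
Indeed, given $E\xi\leq\eta$ and $E'\xi'\leq\eta'$, put
$$E''[v]=\frac{\xi_vE[v]+\xi'_vE'[v]}{\xi_v+\xi'_v}$$
if the denominator is non-zero, and $E''[v]=[v]$ otherwise. Then $E''$ is an
expansion and $E''(\xi+\xi')\leq\eta+\eta'$. The preorder is compatible with
multiplication by a monomial $\lambda[c]$, because the conjugate of an expansion by
$[c]$ is an expansion. Adding up monomials, we see that $\preceq$ is compatible.
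With the convention $[0]=0$, we have
\begin{equation}\label{relations}
[a+b]\preceq[a]+[b]\ \textrm{ for }a,b\in K,\qquad
[a]\preceq\beta[1]\ \textrm{ for }(a,\beta)\in B.
\end{equation}

\emph{Extraction of a matrix.} We claim that $\xi\preceq\theta\xi$ is impossible if
$\xi\neq0$ and $\theta<1$ in $R$. Suppose that $E\xi\leq\theta\xi$, and write
$E[v]=\sum_uE_{vu}[u]$. If $v$ is in the support of $\xi$, the support of $E[v]$ is
contained in that of $\xi$. Apply Lemma \ref{stationary} to the matrix
$C_{vu}=\xi_vE_{vu}$, indexed by the support of $\xi$. We get a non-empty subset $J$
and weights $w_v\in R^\times$ such that, for each $v\in J$, the element $E[v]$ is
supported in $J$ and
$$\xi_v\sum_{u\in J}E_{vu}w_u=w_v\sum_{u\in J}\xi_uE_{uv}\leq\theta\xi_vw_v.$$
Thus the linear form $[u]\mapsto w_u$ takes a value at most $\theta w_v$ on $E[v]$.

Write $E[v]$ as a convex combination, with non-zero coefficients, of elements of
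$\Pc(v)$. They are all supported in $J$. Among them, take one,
$\sum_{u\in J}\beta_{vu}[u]$, on which the linear form is least. A minimum is at most
a convex combination, so for each $v\in J$ we obtain
$$v=\sum_{u\in J}m_{vu}u,\qquad(m_{vu},\beta_{vu})\in B,\qquad
\sum_{u\in J}\beta_{vu}w_u\leq\theta w_v<w_v.$$
The matrix $(m_{vu})$ is contracting and fixes the non-zero vector $(v)_{v\in J}$.
This contradiction proves the claim.

\emph{Conclusion.} Sums and products of non-zero elements of $\Lambda$ are non-zero.
Inverting these elements therefore gives a strict semifield $F$. Put
$\xi/\eta\leq\xi'/\eta'$ in $F$ if $\zeta\xi\eta'\preceq\zeta\xi'\eta$ for some
$\zeta\neq0$. Clearing denominators shows that this is a well defined compatible
preorder, and the map $R\to F$ is increasing. The claim is exactly the hypothesis
of Lemma \ref{total}, which gives an increasing morphism $F\to R'$. Let $|a(x)|$ be
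the image of $[a]$. By (\ref{relations}), this is the required point.
\end{proof}

In particular, Berkovich's theorem on the non-emptiness of the spectrum and
Chevalley's extension theorem hold over every aura.

\begin{corollary}\label{nonempty}
Every seminorm $\|.\|:A\to R$ dominates a point. Every multiplicative seminorm
$K\to R$ on a field extends to a point of any non-zero $K$-algebra.
\end{corollary}
\begin{proof}
We may suppose that the kernel is zero. Then $B=\{(a,\beta)\mid\|a\|\leq\beta\}$ is a
system of bounds. By McCoy's theorem, a square matrix of determinant zero over a
non-zero ring kills a non-zero vector. So $\det(1-M)=0$ gives $v=Mv$ with $v\neq0$,
and $\|M\|_w\geq1$ for all $w$ by (\ref{operator}). Thus $M$ is not contracting, and
Theorem \ref{existence} applies.

For the second assertion, form $B$ for the field $K$ and view it as a system of
bounds on the algebra. The determinants are unchanged, so we get a point with
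$|a(x)|\leq\|a\|$ for $a\in K$. Applying this also to $a^{-1}$ gives equality.
\end{proof}

\subsection{The maximum principle}
We can now prove our main result. Its last assertion is due to Bergman
\cite{Bergman} for real-valued ultrametric seminorms.

\begin{theorem}\label{maximum}
Let $A$ be any ring and $R$ any aura. A seminorm $\|.\|:A\to R$ satisfies the maximum
principle if and only if it is square-multiplicative and satisfies Gershgorin's
bound.

In that case, let $S\subset A$ be a multiplicative subset on which $\|.\|$ is
multiplicative and does not vanish. Then some dominated point agrees with $\|.\|$ on
the whole of $S$.
\end{theorem}
\begin{proof}
Let $x$ be a dominated point with $|f(x)|=\|f\|$. Then
$\|f\|^2=|f^2(x)|\leq\|f^2\|$. If $\|\det(f-M)\|=0$, then this determinant vanishes at
$x$, and Example \ref{gershgorin} gives $|f(x)|\leq\|M\|_w$. So the two conditions
are necessary.

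Assume them, and let $S$ be as in the statement. They pass to the quotient by the
kernel, so we may suppose that the kernel is zero. Then
$$B=\{(a/g,\beta)\mid a\in A,\ g\in S,\ \|a\|\leq\beta\|g\|\}$$
is a system of bounds on $S^{-1}A$, because $\|.\|$ is multiplicative on $S$. Let $M$
be contracting for $B$, with weights $w$. Taking a common denominator, we can write
$M=N/g$, where $g\in S$, the matrix $N$ has entries in $A$, and $\|N\|_w<\|g\|$.

Suppose that $\det(1-M)=0$. Then $h\det(g-N)=0$ in $A$ for some $h\in S$, and so
$\det(hg-hN)=0$. Gershgorin's bound gives
$$\|h\|\|g\|=\|hg\|\leq\|hN\|_w\leq\|h\|\|N\|_w<\|h\|\|g\|,$$
which is absurd. Theorem \ref{existence} now provides a point with
$|a(x)|\leq\|a\|$ for $a\in A$ and $|g(x)|^{-1}\leq\|g\|^{-1}$ for $g\in S$. This
proves the last assertion. The maximum principle follows by taking for $S$ the
powers of $f$ if $\|f\|\neq0$, and $S=\{1\}$ otherwise.
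\end{proof}

\section{Tempered seminorms}
For tempered auras, the points can be described explicitly and the matrix
condition disappears. We write $|.|_\infty$ for the usual absolute value of $\C$.

\subsection{The multiplicative harmonious spectrum of a ring}
The spectrum $\Speh^m(A)$ of \cite{Paugam} is the set of tempered multiplicative
seminorms on $A$, two of them being equivalent if they define the same relation
$|a|\leq|b|$. A complex specialization of a field $K$ is a ring morphism $\phi$ from
a valuation ring of $K$ to $\C$ whose kernel is the maximal ideal. We put
$\phi=\infty$ outside this ring.

We use Ostrowski's theorem in the following form (see \cite{Bourbaki}, \S 6). A real
absolute value on a field is ultrametric if $|2|\leq1$. If $|2|>1$, it equals
$|\iota(.)|_\infty^t$, where $0<t\leq1$ and $\iota$ is an embedding in $\C$, unique up
to conjugation. The next proposition is the translation to auras of Weil's
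description of his absolute values \cite{Weil,Sedillot}.

\begin{proposition}\label{weil}
Let $|.|:A\to R$ be a tempered multiplicative seminorm, with kernel $\pfk$ and
residue field $K$. If $|2|\leq1$, it is a Krull valuation. If $|2|>1$, there are
$t\in\,]0,1]$ and a complex specialization $\phi$ of $K$ such that
$$\st|c|=|\phi(c)|_\infty^t\quad\textrm{for all }c\in K.$$
This identifies the part $\{|2|>1\}$ of $\Speh^m(A)$ with the set of all pairs
$(\pfk,\phi)$, taken up to complex conjugation.
\end{proposition}
\begin{proof}
If $R$ is tropical, then $|2|\leq1$ and $|.|$ is a Krull valuation. Suppose that it is
not. By Lemma \ref{standard}, $V=\{c\mid\st|c|<\infty\}$ is a valuation ring of $K$
with maximal ideal $\{c\mid\st|c|=0\}$, and $\st|.|$ induces a real absolute value on
its residue field. If $|2|\leq1$, this absolute value is ultrametric. Then $|c|\leq1$
implies $|1+c|\leq1$ by (\ref{reflect}), as required. If $|2|>1$, Ostrowski's
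theorem gives $t$ and $\phi$.

The class of $|.|$ amounts to $\pfk$ together with the set $\{c\in K\mid|c|\leq1\}$.
By (\ref{reflect}), this set is $\{c\mid|\phi(c)|_\infty\leq1\}$. Conversely it
determines $|\phi(c)|_\infty=\inf\{q\in\Q_{>0}\mid|c/q|\leq1\}$, hence $\phi$ up to
conjugation.

Finally let $\phi$ be any complex specialization, with ring $V$ and valuation
$v:K^\times\to G=K^\times/V^\times$, ordered so that $v\leq1$ on $V$. Since $\R_{>0}$ is
divisible, $|\phi(.)|_\infty$ extends from $V^\times$ to a morphism
$\psi:K^\times\to\R_{>0}$. Order $G\times\R_{>0}$ lexicographically, adjoin $0$, and add
elements as one adds leading terms:
$$(g,\lambda)+(g,\mu)=(g,\lambda+\mu),\qquad
(g,\lambda)+(h,\mu)=(g,\lambda)\ \textrm{ if }h<g.$$
This is an aura, and it is tempered by Lemma \ref{quotient}. Put $|c|=(v(c),\psi(c))$
for $c\neq0$. If $v(c)<1$, then $|1+c|=1$. If $v(c)=1$, then
$|1+c|\leq(1,1+|\phi(c)|_\infty)=1+|c|$. So $|.|$ is a multiplicative seminorm, and its
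specialization is $\phi$.
\end{proof}

\subsection{Ostrowski's theorem for an arbitrary ring}
\begin{theorem}\label{ostrowski}
Let $\|.\|:A\to R$ be a tempered square-multiplicative seminorm.
\begin{enumerate}
\item It satisfies Gershgorin's bound, and the conclusions of Theorem \ref{maximum}
hold with tempered points. Thus $\|.\|$ is the pointwise maximum of seminorms of the
two kinds described in Proposition \ref{weil}.
\item If $\|2\|\leq1$, all dominated tempered points are Krull valuations, and $\|.\|$
is ultrametric.
\item If $\|2\|>1$, there is $s\in\,]0,1]$ such that $\|n\|=|n|_\infty^s$ for all
$n\in\Z$. For all $a,b\in A$ and $r\in R^\times$ we have
\begin{equation}\label{sharp}
\st\Big(\frac{\|a+b\|}{r}\Big)^{1/s}\leq
\st\Big(\frac{\|a\|}{r}\Big)^{1/s}+\st\Big(\frac{\|b\|}{r}\Big)^{1/s}.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
We may suppose that the kernel is zero. Let $M$ be a matrix of size $m$ with
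$\det(f-M)=0$, and suppose that $\mu=\|M\|_w<\|f\|$. For $n\geq1$, the matrix $f^n-M^n$
is a multiple of $f-M$, so its determinant vanishes. Expanding it, we write $f^{nm}$
as a sum of terms
$$\pm f^{n(m-k)}\prod_{i\in J}(M^n)_{i\sigma(i)},$$
where $J$ is a set of $k\geq1$ indices and $\sigma$ is a permutation of $J$. The number
$C$ of terms depends only on $m$. By (\ref{operator}), we have
$\|(M^n)_{ij}\|\leq\mu^nw_i/w_j$. The weights cancel in each product, so each term has
seminorm at most $\|f\|^{n(m-1)}\mu^n$. Hence $\|f\|^n\leq C\mu^n$. It follows that
$\mu\neq0$ and that $(\|f\|/\mu)^n\leq C$ for all $n$, which contradicts tempered growth.

So Theorem \ref{maximum} applies. By Lemma \ref{quotient}, we can compose each point
it provides with $R_x\to R_x/I_{R_x}$. This proves the first assertion. The second
follows from Proposition \ref{weil}, by evaluating at a point where $\|a+b\|$ is
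attained.

If $\|2\|>1$, then $1<\|2\|\leq2$. So $R$ is not tropical and $\|2\|=2^s$ with
$0<s\leq1$. A dominated tempered point is a Krull valuation or has an exponent
$t\leq s$, and $t=s$ at a point where $\|2\|$ is attained. This gives
$\|n\|=|n|_\infty^s$.

It suffices to prove (\ref{sharp}) with $\|.\|$ replaced by a dominated tempered point
at which $\|a+b\|$ is attained. We may suppose that the right hand side is finite.
Factoring out the larger of $a$ and $b$ in the residue field, we are reduced to
$$\st|1+c|\leq\big(1+(\st|c|)^{1/s}\big)^s\quad\textrm{for }|c|\leq1.$$
For a Krull valuation the left hand side is at most $1$. For a point of exponent $t$
it is at most $(1+(\st|c|)^{1/t})^t$. We conclude because $1/t\geq1/s$ and the
$\ell^p$ norm of a vector decreases with $p$.
\end{proof}

\begin{remark}
With $r=\max(\|a\|,\|b\|)$, the inequality (\ref{sharp}) gives $\|a+b\|\leq\|2\|r$, so
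we recover Theorem 1 of \cite{Paugam}. The new bound is strictly smaller whenever
$\|a\|\neq\|b\|$. It is optimal for every $s$, since it is an equality for the
seminorm $|.|_\infty^s$ on $\R$ and all $a,b\geq0$. For $R=\R_+$, taking standard parts
in the first assertion gives back Berkovich's maximum formula.
\end{remark}

\subsection{The integers and the affine line}
We now make Theorem \ref{ostrowski} explicit for the two rings studied in
\cite{Paugam}. In this subsection, ``point'' means dominated tempered point, and
$0^0=1$.

\begin{lemma}\label{radii}
Let $\|.\|:D\to R$ be a tempered square-multiplicative seminorm on a principal ideal
domain. Let $\pi_1,\dots,\pi_m$ be non-associated primes of $D$, with additive
valuations $v_i$, and let $H$ be a subgroup of $R^\times$. Suppose that the points fall
into non-empty classes $\Xc_1,\dots,\Xc_m$ such that
$$|P(x)|=c_i(P)\,r(x)^{v_i(P)}\quad\textrm{for }x\in\Xc_i\textrm{ and }P\neq0,$$
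where $c_i(P)\in H$ does not depend on $x$, and $r(x)=|\pi_i(x)|$ is smaller than every
element of $H$. Then there are $\rho_i\in R$, smaller than every element of $H$, such
that $\|P\|=\max_ic_i(P)\rho_i^{v_i(P)}$ for all $P\neq0$.
\end{lemma}
\begin{proof}
Put $Q=\pi_1\cdots\pi_m$ and $\rho=\|Q\|$. We have $r(x)\leq\rho/c_i(Q)$ on $\Xc_i$, with
equality at some point $x_0$, say in $\Xc_j$. In particular $\rho$ is smaller than every
element of $H$. If $\rho=0$, take all $\rho_i=0$. Suppose that $\rho\neq0$.

Call $i$ negligible if $r(x)\leq\rho^n$ for all $x\in\Xc_i$ and all $n\geq1$, and put
$\rho_i=0$ in that case. If $i$ is not negligible, choose $n$ such that $r(x)>\rho^n$ for
some $x\in\Xc_i$, and put $P_i=\pi_i(Q/\pi_i)^{n+1}$. Then $\|P_i\|>c_i(P_i)\rho^n$. At a
point outside $\Xc_i$, the value of $P_i$ is at most $h\rho^{n+1}$ for some $h\in H$, which
is smaller. So $\|P_i\|$ is attained in $\Xc_i$, and $\rho_i:=\|P_i\|/c_i(P_i)\in R$ is
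the maximum of $r$ on $\Xc_i$.

Let $P\neq0$. The maximum of $|P(x)|$ on $\Xc_i$ is now $c_i(P)\rho_i^{v_i(P)}$, unless $i$
is negligible and $v_i(P)>0$. In that case $|P(x)|\leq c_i(P)\rho^n$ on $\Xc_i$ for all
$n$, whereas $\|P\|\geq|P(x_0)|\in H\rho^{v_j(P)}$. So $\|P\|$ is not attained in such a
class, and the formula follows from Theorem \ref{ostrowski}.
\end{proof}

\begin{proposition}\label{integers}
A tempered square-multiplicative seminorm $\|.\|:\Z\to R$ is given on non-zero integers
by one of the following formulas:
\begin{enumerate}
\item $\|n\|=1$;
\item $\|n\|=|n|_\infty^s$, with $0<s\leq1$;
\item $\|n\|=\max_{p\in\Sigma}\rho_p^{\ord_p(n)}$, where $\Sigma$ is a finite non-empty
set of primes and $0\leq\rho_p<1$ in $R$.
\end{enumerate}
Conversely, every $R$-valued map of one of these forms is such a seminorm.
\end{proposition}
\begin{proof}
The converse holds because these maps are maxima of multiplicative seminorms. If
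$\|2\|>1$, apply Theorem \ref{ostrowski}. Otherwise $\|.\|$ is ultrametric, and
$\{n\mid\|n\|<1\}$ is a proper radical ideal. If it is zero, we are in the first case.
If not, it is generated by a product $m=\prod_{p\in\Sigma}p$ of distinct primes.

Each point $x$ is then a Krull valuation with $|m(x)|<1$. The prime ideal
$\{n\mid|n(x)|<1\}$ is thus generated by some $p\in\Sigma$, and
$|n(x)|=|p(x)|^{\ord_p(n)}$. Every $p\in\Sigma$ occurs, since $\|m/p\|=1$ is attained.
Apply Lemma \ref{radii} with $H=\{1\}$.
\end{proof}

The next result extends Theorem 2 of \cite{Paugam} to seminorms that are multiplicative
only on the constants. Indeed, by Proposition \ref{weil}, a tempered multiplicative
seminorm on $\bar\Q$ with $|2|>1$ is a power of $|.|_\infty$ for some embedding in $\C$,
since $\bar\Q$ has no proper valuation ring containing $\Q$. For a polynomial $P\neq0$,
let $c_a(P)$ be its first non-zero Taylor coefficient at $a$, and $c_\infty(P)$ its
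leading coefficient.

\begin{theorem}\label{line}
Let $k\subset\C$ be an algebraically closed subfield and $0<s\leq1$. Let
$\|.\|:k[X]\to R$ be a tempered square-multiplicative seminorm that equals
$|.|_\infty^s$ on $k$. It is given on non-zero polynomials by one of the following
formulas:
\begin{enumerate}
\item $\|P\|=\max_{z\in Z}|P(z)|_\infty^s$, where $Z\subset\C$ is compact and is not a
finite subset of $k$;
\item $\|P\|=\max_{a\in Z}|c_a(P)|_\infty^s\,\rho_a^{\ord_a(P)}$, where $Z\subset k$ is
finite and non-empty, $\rho_a\in R$ and $\st(\rho_a)=0$;
\item $\|P\|=|c_\infty(P)|_\infty^s\,\rho^{\deg P}$, where $\rho\in R$ and
$\st(\rho)=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
A point $x$ agrees with $\|.\|$ on $k$, as one sees by considering $\lambda$ and
$\lambda^{-1}$. So its exponent is $s$, and after a conjugation its specialization
$\phi_x$ is the identity on $k$. Put $z(x)=\phi_x(X)$. Recall that
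\begin{equation}\label{rule}
|c(x)|=|\phi_x(c)|_\infty^s\quad\textrm{whenever }\phi_x(c)\neq0,\infty.
\end{equation}

Suppose first that $\rho=\|X\|$ has infinite standard part. At a point where $\|X\|$ is
attained we have $z(x)=\infty$. Applying (\ref{rule}) to $P/X^{\deg P}$ gives
$\|P\|\geq|c_\infty(P)|_\infty^s\rho^{\deg P}$. By the triangle inequality, the quotient
of the left hand side by the right hand side has standard part at most $1$. So equality
holds, by (\ref{reflect}).

Otherwise the $z(x)$ form a bounded subset $Z_0$ of $\C$, and Theorem \ref{ostrowski}
gives $\st\|P\|=\max_{z\in Z_0}|P(z)|_\infty^s$. If $Z_0$ is not a finite subset of $k$,
this is non-zero for $P\neq0$. Then $\|P\|\in H_R$, and we get the first formula with $Z$
the closure of $Z_0$. If $Z_0$ is a finite subset of $k$, sort the points according to
$a=z(x)$. Applying (\ref{rule}) to the polynomial $P/(X-a)^{\ord_a(P)}$ shows that
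Lemma \ref{radii} applies with $H=H_R$. It gives the second formula.
\end{proof}

\section{Seminorms without tempered growth}
\subsection{The growth hypothesis is necessary}
\begin{theorem}\label{converse}
For an aura $R$, the following are equivalent:
\begin{enumerate}
\item $R$ has tempered growth;
\item every multiplicative seminorm $\Z\to R$ is pre-archimedean;
\item every multiplicative seminorm $\Z\to R$ with $|2|>1$ is equivalent to $|.|_\infty$;
\item every square-multiplicative seminorm with values in $R$, on any ring, satisfies the
maximum principle.
\end{enumerate}
\end{theorem}
\begin{proof}
The first condition implies the others by Theorem \ref{ostrowski}. Suppose that it
fails. By Lemma \ref{quotient} there is $u>1$ in $I_R$. Any $y,z,z'\in I_R$ satisfy
$y\leq2\min(z,z')\leq z+z'$. So any map from a ring to $R$ that sends $0$ to $0$, and all
other elements into $I_R$, is subadditive.

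In particular $n\mapsto u^{\ord_p(n)}$ defines a multiplicative seminorm on $\Z$. For $p=3$
it is not pre-archimedean, since $|1|=|2|=1<|3|$. For $p=2$ it satisfies $|2|>1=|3|$, so it
is not equivalent to $|.|_\infty$.

On $\Z\times\Z$, put $\|(m,n)\|=u^{|\ord_2(m/n)|}$ if $mn\neq0$, and give the value $1$ to
the other non-zero elements. This map is square-multiplicative and subadditive. It is
submultiplicative because the elements with $mn=0$ absorb multiplication and all non-zero
values are at least $1$. The element $f=(1,2)$ has $\|f\|=u$ and $(f-1)(f-2)=0$. At a
dominated point, $f$ thus equals $1$ or $2$. Since $\|1\|=\|2\|=1$, we get
$|f(x)|\leq1<\|f\|$.
\end{proof}

In \cite{Paugam}, the pre-archimedean inequality serves as a first order substitute for
tempered growth. It cannot replace Gershgorin's bound in Theorem \ref{maximum}.

\begin{example}
Let $R=\{0\}\cup\R_{>0}^2$, with componentwise operations and lexicographic order. Let $v$
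be the additive $(2+i)$-adic valuation of $\Q(i)$. For $a=(a_1,a_2)\neq0$ in
$\Q(i)\times\Q(i)$, put $N(a)=\max(|a_1|_\infty,|a_2|_\infty)$. Put $g(a)=2^{|v(a_1/a_2)|}$ if
$|a_1|_\infty=|a_2|_\infty$, and $g(a)=1$ otherwise. Define $\|a\|=(N(a)^{1/2},g(a))$.

This map is square-multiplicative. It is subadditive, because its first component is
strictly so. If $N(ab)=N(a)N(b)$ and $g(ab)>1$, then $|a_1|_\infty=|a_2|_\infty$ and
$|b_1|_\infty=|b_2|_\infty$, so the map is submultiplicative. If
$N(a+b)=2\max(N(a),N(b))$ and $g(a+b)>1$, then $a=b$, so it is pre-archimedean. However,
$f=(2+i,2-i)$ has $\|f\|=(5^{1/4},2)$. At each point it equals one of the constants
$2\pm i$, whose seminorm is $(5^{1/4},1)$. So the maximum principle fails.
\end{example}

\subsection{Ostrowski's theorem over an ordered field}
Let $L$ be any ordered field. Its cone $L_{\geq0}$ is an aura, which is tempered only if
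$L$ is archimedean. We can nevertheless list all multiplicative seminorms
$\Z\to L_{\geq0}$. Those with non-zero kernel come from the trivial absolute value of a
finite field, and the others extend to $\Q$. Here $\st$ denotes the usual standard part of
a finite element of $L$.

\begin{theorem}\label{fields}
A group morphism $|.|:\Q^\times\to L_{>0}$, extended by $|0|=0$, is a seminorm if and only
if one of the following holds.
\begin{enumerate}
\item The map $\st|.|$ is $|.|_p^t$ for a prime $p$ and a real $t\geq0$, or $|.|_\infty^s$
with $0<s<1$.
\item For some prime $p$, the element $|p|$ is infinitesimal, and
$1-|p|^k\leq|\ell|\leq1+|p|^k$ for all primes $\ell\neq p$ and all $k\geq1$.
\item $|n|=n$ for all $n\geq1$.
\item The element $\delta=1-|2|/2$ is a positive infinitesimal, and
$$\st\Big(\frac{n-|n|}{\delta}\Big)=n\log_2n\quad\textrm{for all }n\geq1.$$
\end{enumerate}
\end{theorem}
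\begin{proof}
Let $|.|$ be a seminorm. Since $|n|\leq n$ for $n\geq1$, the map $\st|.|$ is a real
multiplicative seminorm on $\Z$. By Ostrowski's classification, either we are in the first
case, or it is the trivial absolute value modulo a prime $p$, or it is $|.|_\infty$.

In the second situation, $|p|$ is infinitesimal and $|m|\leq2$ for all $m\in\Z$. Given
$\ell$ and $k$, choose $N\geq1$ such that $p^{k+1}$ divides $\ell^N-1$. The distance from
$|\ell|^N$ to $1$ is at most $|\ell^N-1|\leq2|p|^{k+1}\leq|p|^k$. The distance from $|\ell|$
to $1$ is no larger, so we are in the second case.

In the last situation, $e(n)=1-|n|/n$ is a non-negative infinitesimal for $n\geq1$. The
function $1-e$ is multiplicative, and $ne(n)=n-|n|$ is non-decreasing by the triangle
inequality. With $\delta=e(2)$, we get $ne(n)\leq2^ke(2^k)\leq2^kk\delta$ for $n\leq2^k$. If
$\delta=0$, we are in the third case. Otherwise $\lambda(n)=\st(e(n)/\delta)$ is finite,
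$\lambda(mn)=\lambda(m)+\lambda(n)$, $\lambda(2)=1$, and $n\lambda(n)$ is non-decreasing.

Fix $n\geq2$. The number $\log_2n$ is an integer or is irrational, so there are positive
integers $a,b$ such that $2^b/n^a$ is at least $1$ and arbitrarily close to $1$. They give
$\lambda(n)\leq(2^b/n^a)(b/a)$, and in the limit $\lambda(n)\leq\log_2n$. Approaching $1$ from
below gives the opposite inequality. So we are in the fourth case.

Conversely, we have $|-1|=1$, and must check that $|1+c|\leq1+|c|$ for $c\neq0,-1$. In the
first case the inequality is strict on standard parts, and the third case is clear.

In the second case, the elements of $L$ within $|p|^k$ of $1$ for all $k$ form a group, which
contains the values of all rational $p$-adic units. Replacing $c$ by $1/c$ if necessary, we
may suppose that $k=\ord_p(c)\geq0$. If $k=0$, the inequality is strict on standard parts. If
$k>0$, then $|1+c|\leq1+|p|^{k+1}\leq1+|c|$.

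In the fourth case, the inequality is strict on standard parts if $c<0$. If $c=b/a$ with
integers $a,b\geq1$, then $(|a|+|b|-|a+b|)/\delta$ has the positive standard part
$$(a+b)\log_2(a+b)-a\log_2a-b\log_2b.\qedhere$$
\end{proof}

\begin{remark}
The determination of $\lambda$ above is in substance the characterization of Shannon's
entropy at rational points by Dar\'oczy and K\'atai \cite{DK}. It uses subtraction, and we do
not give a similar list for a general aura without tempered growth. Note also that, for
$R=L_{\geq0}$, the extensions provided by Theorems \ref{existence} and \ref{maximum} are
auras; we do not claim that they are cones of fields.
\end{remark}

\end{document}
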